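\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cvx}{\mathfrak C_d}
\newcommand{\Lip}{\mathfrak L_d}
\newcommand{\SQ}{\mathsf S}
\newcommand{\SC}{\mathsf n}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The statistical query complexity of convex regression
with Gaussian covariate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the estimation, to $L^2$ error $\eps$, of a convex $1$-Lipschitz
function of $d$ independent standard Gaussian variables. The best known
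algorithms have cost $d^{O(1/\eps^2)}$ and gain nothing from convexity. We
prove that this exponent is optimal for statistical query procedures, even
with noiseless responses. More precisely, for every $d$ and every small
$\eps$, the logarithm of the query complexity is of order
$\log\binom{d+K}{K}$ with $K=\lceil\eps^{-2}\rceil$, as it is for the class
of all Lipschitz functions. The hard functions are built from squared
distances to a subtorus defined by a sparse matrix, and are analysed through
their chaos expansions.
\end{abstract}

\section{Introduction}

Convexity is a standard shape constraint in nonparametric regression, and its
benefit is well understood when the dimension $d$ is fixed. On a compact convex
domain, bounded Lipschitz functions have $\eps$-entropy of order $\eps^{-d}$,
and convexity lowers this to $\eps^{-d/2}$ (\citealp{Bro76}; see
\citealp{KGGS} for statistical consequences). Much less is known when $d$ is
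large and the available resources are polynomial in $d$. We consider this
situation in the model
\begin{equation}\label{eq:model}
  Y=f(X)+\zeta,
\end{equation}
where $X$ is a standard Gaussian vector of $\R^d$, $\zeta$ is an independent
noise, possibly zero, and $f$ is convex and $1$-Lipschitz. The aim is to
recover $f$ within $\eps$ in the $L^2$ norm of the Gaussian measure.

Without convexity, the natural method is to estimate the Hermite coefficients
of $f$ up to a degree of order $\eps^{-2}$, in the spirit of \citet{KOS08}.
This requires $d^{O(1/\eps^2)}$ observations, and \citet{BK25} showed that the
exponent cannot be improved over the Lipschitz class. The convex class was
investigated by \citet{FMMN26}. They gave a proper agnostic learner using
$d^{O(1/\eps^2)}$ observations. They also proved a lower bound of the form
$d^{\mathrm{poly}(1/\eps)}$ for \emph{correlational} queries, which give access
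only to expectations $\E[Y\phi(X)]$. To our knowledge this is the best
published lower bound.

Two questions remain: what is the correct exponent, and can it be lowered by
using nonlinear functions of the response? The second question is not a
technical one. The sublevel sets of $f$ are convex, and conditioning a Gaussian
vector on a convex set is visible on its first two moments; the algorithm of
\citet{Vem10} rests on this fact. Thus the usual hard instances, which depend
on a few hidden directions that no low-order conditional moment reveals, cannot
be convex.

We answer both questions in the general statistical query model of
\citet{Kea98}, where any bounded function of $(X,Y)$ may be queried. For
$d^{-1/2}\le\eps\le\eps_0$, we show that an accurate procedure needs either
$\exp(c\sqrt d/\eps)$ queries or a tolerance below
$(2d\eps^2)^{-c/\eps^2}$. Here $c$ and $\eps_0$ are absolute constants. With a
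packing argument for smaller $\eps$, this determines the logarithm of the query
complexity, up to an absolute factor, in every dimension.

Our hard function is a known quadratic minus a sum of about $d/m$ bounded terms.
Each term depends on a hidden subspace of dimension $m\asymp\eps^{-2}$. The main
point is to construct one function $\xi$ on $\R^m$ with three properties:
\begin{itemize}
\item its Hessian is bounded from above by an absolute constant;
\item it is \emph{exactly} independent of any $m/1000$ of its arguments;
\item its fluctuations are at least of order one.
\end{itemize}
The first property allows the quadratic to restore convexity, the second hides
the subspaces, and the third gives the sum a size $m^{-1/2}$ after
normalization. The bound on the Hessian has to be one-sided. With a two-sided
bound, the second property would force fluctuations of order $m^{-1/2}$, and we
would only reach the exponent $1/\eps$. We take for $\xi$ a squared distance to
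a subtorus, defined by a sparse matrix of the kind introduced by \citet{Gal62}.

Periodic functions have been used for query lower bounds before, for instance by
\citet{SVWX17}. The analysis of a single hidden subspace follows the method of
\citet{DKS17}, in the form given by \citet{DKRS23} and extended to noiseless
responses by \citet{DIKR25}. We prove the version we need, because $m$ may be
proportional to $d$ and all constants must be absolute.

Section~\ref{sec:frame} defines the problem. The estimator and the hard
functions are constructed in Section~\ref{sec:constr}. The results are stated in
Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\section{Statistical framework}\label{sec:frame}

\subsection{Model}

We write $\gamma_d$ for the standard Gaussian measure on $\R^d$, $\|\cdot\|$ for
the norm of $L^2(\gamma_d)$, and $|\cdot|$ for the Euclidean norm of a vector or
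a tensor. In \eqref{eq:model}, $X$ has law $\gamma_d$, and $\zeta$ is centered,
independent of $X$, and satisfies $\E\zeta^2\le1$. The law of $\zeta$ is
otherwise arbitrary and may be known to the statistician. The letters $c$ and
$C$ denote positive absolute constants, which may change from line to line. We
make no attempt to optimize numerical values.

\begin{definition}
The class $\Lip$ consists of the $1$-Lipschitz functions $f:\R^d\to\R$ with
$|f(0)|\le\sqrt d$. The class $\Cvx$ consists of its convex elements.
\end{definition}

\subsection{Query and sample complexity}

\begin{definition}
A \emph{query} is a Borel function $\phi:\R^d\times\R\to[-1,1]$. An answer to
$\phi$ is \emph{valid} at tolerance $\tau$ if it lies within $\tau$ of
$\E\phi(X,Y)$. A \emph{$(q,\tau)$-procedure} asks at most $q$ queries,
adaptively and possibly at random, and returns a function
$\hat f\in L^2(\gamma_d)$. It is \emph{$\eps$-accurate} over a class
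$\mathfrak F$ if $\PP(\|\hat f-f\|\le\eps)\ge2/3$ for every $f\in\mathfrak F$
and every way of supplying valid answers.
\end{definition}

The output need not be convex, and the time spent between queries is not
restricted. A tolerance $\tau$ corresponds to empirical means over about
$\tau^{-2}$ observations.

The \emph{query complexity} $\SQ(\mathfrak F,\eps)$ is the least integer $q$ for
which some $(q,1/q)$-procedure is $\eps$-accurate over $\mathfrak F$. The
\emph{sample complexity} $\SC(\mathfrak F,\eps)$ is the least $n$ for which some
estimator based on $n$ independent copies of $(X,Y)$ achieves the same
guarantee.

It is enough to prove lower bounds for $\zeta=0$. Indeed, a query $\phi(x,y)$ can
be replaced by $\E\phi(x,y+\zeta)$, and an estimator can add the noise itself.

\section{Constructions}\label{sec:constr}

\subsection{Reminders on chaos expansions}

For a multi-index $\alpha$, let $h_\alpha$ be the normalized Hermite polynomial.
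The chaos of order $j$ is spanned by the $h_\alpha$ of degree $j$ and has
dimension $\binom{d+j-1}{j}$. It is identified isometrically with the space of
symmetric $j$-tensors, so that $h_j(\langle u,\cdot\rangle)$ corresponds to
$u^{\otimes j}$ when $|u|=1$. Let $g^{(j)}$ be the tensor representing the
projection of $g$ on this chaos. We use the following classical facts
\citep{Jan97}. For $g,\tilde g\in L^2(\gamma_d)$ and for Lipschitz $f$,
\begin{equation}\label{eq:iso}
 \E g(X)\tilde g(X)=\sum_{j\ge0}\langle g^{(j)},\tilde g^{(j)}\rangle,
 \qquad
 \E|\nabla f(X)|^2=\sum_{j\ge1}j\,|f^{(j)}|^2 .
\end{equation}
If $V$ is an $m\times d$ matrix with orthonormal rows and $e\in L^2(\gamma_m)$,
then
\begin{equation}\label{eq:rot}
 (e\circ V)^{(j)}=(V^{\top})^{\otimes j}e^{(j)} .
\end{equation}

\subsection{A projection estimator}\label{sec:est}

Throughout the paper we set
\[
 K=\lceil\eps^{-2}\rceil,\qquad N=\binom{d+K}{K}.
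\]
For each $\alpha$ of degree at most $2K$, ask the query obtained by clipping
$N^{-4}yh_\alpha(x)$ to $[-1,1]$. If $A_\alpha$ is the answer, return
$\hat f=N^4\sum_\alpha A_\alpha h_\alpha$.

\subsection{A family of convex functions}\label{sec:family}

\paragraph{One block.}
Let $Z_1$ be a standard Gaussian variable. By Poisson summation, the density of
its fractional part is the restriction to $[0,1]$ of
\[
 w(x)=1+2\sum_{n\ge1}e^{-2\pi^2n^2}\cos(2\pi nx).
\]
Put $\theta(x)=\int_0^xw$. Then $0<\theta'\le2$ and $|\theta''|\le1$. Moreover
$\theta(x+1)=\theta(x)+1$, and $\theta$ coincides on $[0,1]$ with the
distribution function of the fractional part of $Z_1$. Hence $\theta(Z_1)$ is
exactly uniform modulo $1$.

Fix an integer $k\ge1$ and set $m=1000k$ and $r=500k$. Let $G$ be an $m\times r$
matrix with nonnegative integer entries such that
\begin{equation}\label{eq:G}
 \text{each row sums to $4$, and any $k$ rows are linearly independent.}
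\end{equation}
Lemma~\ref{lem:matrix} shows that such a matrix exists. For $u,z\in\R^m$, define
\[
 D(u)=\dist\big(u,\;G\R^r+\Z^m\big),\qquad
 \xi(z)=D\big(\theta(z_1),\dots,\theta(z_m)\big)^2 .
\]

\paragraph{Many blocks.}
Assume $d\ge m$ and let $B=\lfloor d/m\rfloor$. Let $V_1,\dots,V_B$ be
independent and uniformly distributed among the $m\times d$ matrices with
orthonormal rows, and write $\mathbf V=(V_1,\dots,V_B)$. Define
\[
 \Gamma(x,y)=\frac{240|x|^2-y}{2000\sqrt d},\qquad
 g_{\mathbf V}(x)=\Gamma\Big(x,\sum_{b=1}^B\xi(V_bx)\Big),
\]
together with the event
\[
 \mathcal E=\Big\{\sum_{b=1}^B|V_bu|^2\le48|u|^2\text{ for all }u\in\R^d\Big\}.
\]
On $\mathcal E$ the function $g_{\mathbf V}$ is convex, by
Lemma~\ref{lem:convex}. We then let $f_{\mathbf V}$ be the supremum of the affine
functions that support $g_{\mathbf V}$ at some point of the ball
$\{|x|\le3\sqrt d\}$.

\section{Main results}\label{sec:main}

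In the three statements below, $\eps_0>0$ is an absolute constant.

\subsection{Lower bound in high dimension}

\begin{theorem}\label{thm:sq}
Let $d^{-1/2}\le\eps\le\eps_0$. If a $(q,\tau)$-procedure is $\eps$-accurate over
$\Cvx$, then
\[
 q\ge\exp\big(c\sqrt d/\eps\big)
 \qquad\text{or}\qquad
 \tau\le(2d\eps^2)^{-c/\eps^2}.
\]
\end{theorem}

In particular, if $d^{-1/4}\le\eps\le\eps_0$, a procedure with fewer than
$e^{\sqrt d}$ queries needs tolerance $d^{-\Omega(1/\eps^2)}$. Compared with the
lower bound of \citet{FMMN26}, the exponent now matches the upper bound, and all
bounded queries are allowed.

\begin{remark}
The proof uses only the functions $f_{\mathbf V}$, which depend on at most $d^2$
real parameters. What makes them hard is the search for the subspaces, rather
than the size of the family. As always with statistical queries, the theorem
says nothing about algorithms that exploit individual observations
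algebraically, such as lattice reduction; see the discussion in \citet{DKRS23}.
\end{remark}

\subsection{Results in every dimension}

The next bound also applies to arbitrary estimators. It is a version of the
classical packing argument for convex functions in which the dependence on $d$
is explicit.

\begin{theorem}\label{thm:pack}
For every $d\ge1$ and $0<\eps\le\eps_0$, both $\log\SC(\Cvx,\eps)$ and
$\log\SQ(\Cvx,\eps)$ are at least
\[
 c\,\min(d,\eps^{-2})\,\log\Big(2+\frac1{d\eps^2}\Big).
\]
\end{theorem}

Combining these two theorems with the estimator of Section~\ref{sec:est} gives
the complete answer in the query model.

\begin{theorem}\label{thm:all}
For every $d\ge1$ and $0<\eps\le\eps_0$, with $K=\lceil\eps^{-2}\rceil$,
\[
 \binom{d+K}{K}^{c}\le\SQ(\Cvx,\eps)\le\SQ(\Lip,\eps)\le\binom{d+K}{K}^{7}.
\]
If moreover $\eps\le d^{-1/2}$, then $\log\SC(\Cvx,\eps)$ is also of order
$\log\binom{d+K}{K}$.
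\end{theorem}

Thus convexity changes the logarithm of the query complexity by at most an
absolute factor.

\begin{remark}
Let $d$ be large and $d^C\le n\le e^{\sqrt d}$. Allow tolerance $n^{-1/2}$ and
any number of queries between $n$ and $e^{\sqrt d}$. By Theorems~\ref{thm:sq}
and~\ref{thm:all}, the smallest squared error attainable over $\Cvx$ is of order
$\log d/\log n$. This is the minimax rate that \citet{BK25} obtained without
convexity. We do not determine the sample complexity of unrestricted estimators
when $\eps$ is much larger than $d^{-1/2}$.
\end{remark}

\section{Proofs}\label{sec:proofs}

We begin with the lemmas used in the proof of Theorem~\ref{thm:sq}. The notation
is that of Section~\ref{sec:family}, and $Z$ is a vector with law $\gamma_m$. For
a real random variable $T$, let $Q(T,\lambda)=\sup_y\PP(y\le T\le y+\lambda)$.

\begin{lemma}\label{lem:matrix}
For every $k\ge1$ there is a matrix $G$ satisfying \eqref{eq:G}.
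\end{lemma}

\begin{lemma}\label{lem:block}
The function $\xi$ has the following properties.
\begin{enumerate}
\item[(i)] $0\le\xi\le m/4$, $\xi$ is $2\sqrt m$-Lipschitz, and
$z\mapsto5|z|^2-\xi(z)$ is convex.
\item[(ii)] If $S$ is a set of at most $k$ indices, then $\xi(Z)$ is independent
of $(Z_i)_{i\in S}$.
\item[(iii)] $Q(\xi(Z),\lambda_0)\le1/2$ for an absolute constant
$\lambda_0\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:convex}
We have $\PP(\mathcal E)\ge1-e^{-d}$. On $\mathcal E$, the function
$g_{\mathbf V}$ is convex, $f_{\mathbf V}$ belongs to $\Cvx$, and
$\gamma_d(f_{\mathbf V}\ne g_{\mathbf V})\le e^{-2d}$.
\end{lemma}

\begin{lemma}\label{lem:hidden}
There is an absolute constant $\rho_0\ge e^8$ with the following property. Assume
that $\rho=d/m\ge\rho_0$, and let $V$ be a uniform $m\times d$ matrix with
orthonormal rows. Take $V$, $X$ and $Z$ independent. For a query $\phi$, put
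\[
 \Delta_\phi(V)=\E\big[\phi(X,\xi(VX))\mid V\big]-\E\phi(X,\xi(Z)).
\]
Then $\PP\big(|\Delta_\phi(V)|>\rho^{-k/32}\big)\le e^{-k\sqrt\rho}$.
\end{lemma}

The last lemma is classical; see \citet[Chapter~2]{Pet95}.

\begin{lemma}[Kolmogorov--Rogozin inequality]\label{lem:KR}
There is an absolute constant $C_0$ such that, for independent real random
variables $T_1,\dots,T_B$ and $0<\lambda\le\lambda'$,
\[
 Q\Big(\sum_bT_b,\lambda'\Big)\le C_0\,\frac{\lambda'}{\lambda}
 \Big(\sum_b\big(1-Q(T_b,\lambda)\big)\Big)^{-1/2}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:sq}}

\paragraph{Choice of the parameters.}
We take $\zeta=0$. Fix an absolute constant $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
 1000\kappa\le1/\rho_0
 \qquad\text{and}\qquad
 16000\,C_0\sqrt{1000\kappa}\le\lambda_0/2 .
\end{equation}
Let $k=\lfloor\kappa/\eps^2\rfloor$, and choose $\eps_0$ so that $k\ge128$. Then
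$k\ge\kappa/(2\eps^2)$. Since $d\eps^2\ge1$, we also have
\[
 \rho=d/m\ge\rho_0\,d\eps^2\ge\max(\rho_0,\,2d\eps^2).
\]
Set
\[
 \tau_0=\rho^{-k/64},\qquad q_0=e^{k\sqrt\rho/4}.
\]
Then $\tau_0\le(2d\eps^2)^{-c/\eps^2}$. As $k\sqrt\rho=\sqrt{kd/1000}$, we also
have $q_0\ge\exp(c\sqrt d/\eps)$. It therefore suffices to show that no
$(q,\tau)$-procedure with $q\le q_0$ and $\tau\ge\tau_0$ is $\eps$-accurate.

\paragraph{Study of the reference model.}
Let $\xi_1,\dots,\xi_B$ be independent copies of $\xi(Z)$, independent of
$(X,\mathbf V)$, and put $Y_0=\Gamma(X,\xi_1+\dots+\xi_B)$. Let $g$ be any Borel
function. Condition on $X$, and apply Lemmas~\ref{lem:block}(iii)
and~\ref{lem:KR}. Since $B\ge d/(2m)$ and $\eps^2m\le1000\kappa$, we get
\begin{equation}\label{eq:anti}
 \PP\big(|Y_0-g(X)|\le2\eps\big)
 \le Q\Big(\sum_b\xi_b,\,8000\,\eps\sqrt d\Big)
 \le C_0\,\frac{8000\,\eps\sqrt d}{\lambda_0}\sqrt{\frac{4m}{d}}
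 \le\frac12 ,
\end{equation}
where the last step uses \eqref{eq:kappa}.

\paragraph{Removing the blocks one at a time.}
Fix a query $\phi$. For $0\le b\le B$, let
\[
 F_b=\E\Big[\phi\Big(X,\Gamma\Big(X,\sum_{i\le b}\xi(V_iX)
        +\sum_{i>b}\xi_i\Big)\Big)\Bigm|\mathbf V\Big].
\]
Thus $F_0=\E\phi(X,Y_0)$ and $F_B=\E[\phi(X,g_{\mathbf V}(X))\mid\mathbf V]$. Given
$V_1,\dots,V_{b-1}$, the function
\[
 \phi_b(x,y)=\E\,\phi\Big(x,\Gamma\Big(x,\sum_{i<b}\xi(V_ix)+y
        +\sum_{i>b}\xi_i\Big)\Big),
\]
in which the expectation is over the $\xi_i$ only, is a fixed query. Moreover
$F_b-F_{b-1}=\Delta_{\phi_b}(V_b)$, and $V_b$ is independent of the preceding
matrices. By Lemma~\ref{lem:hidden} and $B\le\rho$, we have
$|F_B-F_0|\le\rho^{1-k/32}$ outside an event of probability at most
$\rho e^{-k\sqrt\rho}\le q_0^{-2}$.

On $\mathcal E$, replacing $g_{\mathbf V}$ by $f_{\mathbf V}$ changes $F_B$ by at
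most $2e^{-2d}\le e^{-m\rho}\le\rho^{-m}$. Since $k\ge128$, both $\rho^{1-k/32}$
and $\rho^{-m}$ are at most $\tau_0/2$. Hence
\begin{equation}\label{eq:close}
 \PP\Big(\mathcal E\cap\Big\{\big|\E[\phi(X,f_{\mathbf V}(X))\mid\mathbf V]
   -\E\phi(X,Y_0)\big|>\tau_0\Big\}\Big)\le q_0^{-2}.
\end{equation}

\paragraph{Conclusion.}
Consider a $(q,\tau)$-procedure with $q\le q_0$ and $\tau\ge\tau_0$. When the
regression function is $f_{\mathbf V}$, answer each query $\phi$ by
$\E\phi(X,Y_0)$ if this answer is valid, and by the exact expectation otherwise.

Fix the internal randomness of the procedure, and run it with the answers
$\E\phi(X,Y_0)$ throughout. This yields at most $q$ queries and an output $g$,
none of which depends on $\mathbf V$. Add to this list the query
$\1\{|y-g(x)|\le2\eps\}$. By \eqref{eq:close} and Lemma~\ref{lem:convex}, with
probability at least
\[
 1-e^{-d}-(q_0+1)q_0^{-2}>2/3,
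\]
the event $\mathcal E$ holds, and every listed query has expectations within
$\tau_0$ of each other under $f_{\mathbf V}$ and in the reference model.

On this event the actual run coincides with the one just described, so that
$\hat f=g$. Furthermore, \eqref{eq:anti} gives
\[
 \gamma_d\big(|f_{\mathbf V}-g|\le2\eps\big)\le1/2+\tau_0<3/4,
\]
and therefore $\|f_{\mathbf V}-\hat f\|^2>\eps^2$. By Fubini's theorem there is a
value $\mathbf V\in\mathcal E$ for which the procedure fails with probability
larger than $2/3$. Since $f_{\mathbf V}\in\Cvx$, the procedure is not
$\eps$-accurate.

\subsection{Proof of Theorem~\ref{thm:pack}}

\paragraph{Notation.}
We take $\zeta=0$ and $\eps\le2^{-18}$, and we set
\[
 \ell=\min\big(d,\lfloor2^{-36}\eps^{-2}\rfloor\big),\qquad
 R=\frac1{\ell\eps^2}\ge2^{36},\qquad s^2=128\,\eps\sqrt\ell .
\]
Then $(2s)^2=2^9R^{-1/2}\le R^{-1/4}$. Let $\mathcal N$ be a maximal
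$s\sqrt\ell$-separated subset of the ball
$\mathcal B=\{x\in\R^\ell:|x|\le2\sqrt\ell\}$. For $v\in\mathcal N$, put
$a_v(x)=2\langle v,x\rangle-|v|^2$. For $\sigma\in\{0,1\}^{\mathcal N}$, define
\[
 f_\sigma(x)=\frac1{4\sqrt\ell}\max_{v\in\mathcal N}
   \Big(a_v(x)+\frac{s^2\sigma_v}2\Big).
\]
Viewed as a function of the first $\ell$ coordinates of $\R^d$, it belongs to
$\Cvx$. We draw $\sigma$ uniformly.

\paragraph{Study of the cells.}
Partition $\mathcal B$ into sets $C_v$ according to the nearest point of
$\mathcal N$. Let $t=1/(2\ell)$ and $C'_v=(1-t)C_v+tv$. For $v'\ne v$, the affine
function $a_v-a_{v'}$ is nonnegative on $C_v$ and equals $|v-v'|^2$ at $v$. It is
thus at least $s^2/2$ on $C'_v$. Consequently the sets $C'_v$ are disjoint, and
\[
 f_\sigma=\frac{a_v}{4\sqrt\ell}+16\,\eps\,\sigma_v\qquad\text{on }C'_v .
\]

Put $p_v=\gamma_\ell(C'_v)$. For $y\in C_v$ we have $|(1-t)y+tv|^2\le|y|^2+2$,
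and $(1-t)^\ell\ge1/2$. Hence $p_v\ge\gamma_\ell(C_v)/(2e)$. As
$\gamma_\ell(\mathcal B)\ge3/4$, this gives $\sum_vp_v\ge1/8$. On the other hand,
$C'_v$ lies in a ball of radius $s\sqrt\ell$, whose volume is at most
$(2\pi e)^{\ell/2}s^\ell$. Hence $p_v\le(2s)^\ell\le R^{-\ell/8}$.

Fix $g\in L^2(\gamma_d)$. For at least one of the two values of $\sigma_v$, the
integral of $(f_\sigma-g)^2$ over $C'_v\times\R^{d-\ell}$ is at least
$64\eps^2p_v$. So $\|f_\sigma-g\|^2\ge64\eps^2\sum_vp_v\omega_v$, where the
$\omega_v$ are independent and uniform on $\{0,1\}$. The last sum has mean at
least $1/16$, and Hoeffding's inequality yields
\begin{equation}\label{eq:small}
 \PP(\|f_\sigma-g\|\le\eps)\le\exp\Big(-\frac{2(3/64)^2}{\max_vp_v}\Big)
 \le e^{-M},\qquad M=\frac{R^{\ell/8}}{250}.
\end{equation}

\paragraph{Counting the outputs.}
Fix the internal randomness. If answers are rounded to multiples of $1/q$, a
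$(q,1/q)$-procedure has at most $(2q+1)^q$ possible outputs. By \eqref{eq:small},
accuracy requires $(2q+1)^qe^{-M}\ge2/3$.

Consider now an estimator based on $n$ observations, and condition also on
$X_1,\dots,X_n$. For each $i$, order $\mathcal N$ by decreasing values of
$a_v(X_i)$. Let $J_i$ be the rank of the first $v$ with $\sigma_v=1$, or
$|\mathcal N|+1$ if there is none. Then $J_i$ determines $f_\sigma(X_i)$, and
$\E J_i\le2$. With probability at least $1/2$ we have $\sum_iJ_i\le4n$, and at
most $2^{4n}$ sequences satisfy this inequality. Accuracy thus requires
$1/2+2^{4n}e^{-M}\ge2/3$.

Finally $R^\ell\ge\ell R=\eps^{-2}$, so $M$ is large when $\eps_0$ is small,
uniformly in $d$. The two conditions then give $\log q\ge c\,\ell\log R$ and
$\log n\ge c\,\ell\log R$. This proves the theorem, because
$\ell\ge2^{-37}\min(d,\eps^{-2})$ and $R^2\ge2+1/(d\eps^2)$.

\subsection{Proof of Theorem~\ref{thm:all}}

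\paragraph{Upper bound.}
Let $f\in\Lip$, and run the estimator of Section~\ref{sec:est} at tolerance
$N^{-7}$. It asks $\binom{d+2K}{2K}\le N^2$ queries. The recurrence relation of
Hermite polynomials gives $\E|X|^2h_\alpha(X)^2=d+2\deg\alpha$. Since
$f(x)^2\le2d+2|x|^2$ and $d,K\le N$, we obtain
\[
 \E\big(Yh_\alpha(X)\big)^2\le2d+2(d+4K)+1\le13N .
\]
Clipping $Yh_\alpha(X)$ at level $N^4$ therefore changes its mean by at most
$13N^{-3}$. So each coefficient is estimated within $14N^{-3}$. By
\eqref{eq:iso}, for $N\ge8$,
\[
 \|\hat f-f\|^2\le\frac{196}{N^{4}}+\frac1{2K+1}\le\eps^2 .
\]
Hence $\SQ(\Lip,\eps)\le N^7$. These queries are not adaptive. By Hoeffding's
inequality, empirical means over $N^C$ observations are all valid answers with
probability at least $2/3$, so $\SC(\Lip,\eps)\le N^C$ as well.

\paragraph{Lower bound.}
If $\eps\le d^{-1/2}$, then
\[
 \log N\le d\log\big(e(1+K/d)\big)\le Cd\log\big(2+1/(d\eps^2)\big),
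\]
and Theorem~\ref{thm:pack} gives both lower bounds. If $\eps\ge d^{-1/2}$, then
$K\le d$ and
\[
 \log N\le K\log(2ed/K)\le C\eps^{-2}\log(2d\eps^2)\le2C\sqrt d/\eps .
\]
Either alternative of Theorem~\ref{thm:sq}, applied with $\tau=1/q$, then gives
$\log q\ge c\log N$.

\subsection{Proof of Lemma~\ref{lem:matrix}}

Let each row be the sum of four standard basis vectors of $\R^r$, all drawn
independently and uniformly. Suppose that $s\le k$ rows form a minimal dependent
set. All coefficients of the dependence relation are nonzero, so no column meets
exactly one of these rows. The $4s$ corresponding draws therefore take at most
$2s$ distinct values. For a given $s$, the probability that such a set exists is
at most
\[
 \binom ms\binom r{2s}\Big(\frac{2s}r\Big)^{4s}
 \le\Big(\frac{em}s\Big)^s\Big(\frac{2es}r\Big)^{2s}
 =\Big(\frac{16e^3s}m\Big)^s\le3^{-s}.
\]
The sum over $s\ge1$ is at most $1/2$, so \eqref{eq:G} holds with positive
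probability.

\subsection{Proof of Lemma~\ref{lem:block}}

The function $D$ is invariant under translations by the group $G\R^r+\Z^m$. In
particular it is defined on the torus $\R^m/\Z^m$, on which
$U=(\theta(Z_1),\dots,\theta(Z_m))$ is uniform.

\paragraph{Proof of (i).}
For $y\in\R$, put $\psi_y(x)=\dist(\theta(x)-y,\Z)^2\in[0,1/4]$. Where
$\theta(x)-y\notin\Z+1/2$, we have
\[
 |\psi_y'|\le\theta'\le2,\qquad \psi_y''\le2(\theta')^2+|\theta''|\le9 .
\]
The remaining points are isolated, and at each of them $\psi_y'$ jumps downwards.
Thus $\psi_y$ is $2$-Lipschitz and $5x^2-\psi_y(x)$ is convex. Since
\[
 \xi(z)=\inf_{t\in\R^r}\sum_{i=1}^m\psi_{(Gt)_i}(z_i),
\]
assertion (i) follows.

\paragraph{Proof of (ii).}
Condition on $Z_i=z_i$ for $i\in S$. By \eqref{eq:G}, there is $t\in\R^r$ such
that $(Gt)_i=\theta(z_i)$ for all $i\in S$. We have $D(U)=D(U-Gt)$. The
coordinates of $U-Gt$ vanish on $S$, and outside $S$ they are independent and
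uniform modulo $1$. The conditional law of $\xi(Z)$ therefore does not depend on
$(z_i)_{i\in S}$.

\paragraph{Proof of (iii).}
Let $F(y)=\PP(D(U)^2\le y)$ and $L=2000$. We first bound the lower tail. Since $G$
has integer entries, $G\R^r+\Z^m=G[0,1)^r+\Z^m$. Rounding $t\in[0,1)^r$ down to the
grid of mesh $1/L$ moves $Gt$ by at most $4\sqrt m/L$. On the torus, the set
$\{D\le\sqrt m/L\}$ is thus covered by $L^{m/2}$ balls of radius $5\sqrt m/L$. It
follows that
\begin{equation}\label{eq:tail}
 F(m/L^2)\le L^{m/2}\big(5\sqrt{2\pi e}/L\big)^m\le2^{-m}.
\end{equation}

Next, let $\pi$ be the orthogonal projection onto $H=(G\R^r)^\perp$. This subspace
is nonzero and has a rational basis, so $\pi\Z^m$ is a lattice of full rank in
$H$. We have $D(u)=\dist(\pi u,\pi\Z^m)$. The map $\pi$ induces a continuous
surjective homomorphism from the torus onto $H/\pi\Z^m$, and hence preserves the
uniform law. So $D(U)$ is distributed as the norm of a uniform point in the
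Voronoi cell of $\pi\Z^m$ at the origin. This cell is convex, contains $0$, and
has dimension at most $m$. Therefore $F$ is continuous and
\begin{equation}\label{eq:doubling}
 F(y+\lambda)\le(1+\lambda/y)^{m/2}F(y)\qquad(y,\lambda>0).
\end{equation}

Take $\lambda_0=1/(4L^2)$. If $y\ge m/(2L^2)$, then \eqref{eq:doubling} gives
$F(y+\lambda_0)-F(y)\le e^{1/4}-1\le1/2$. Otherwise $y+\lambda_0\le m/L^2$, and
\eqref{eq:tail} gives the same bound.

\subsection{Proof of Lemma~\ref{lem:convex}}

For a unit vector $u$, the variable $\beta=|V_1u|^2$ has the Beta law with
parameters $m/2$ and $(d-m)/2$ (it equals $1$ if $d=m$). For integers $p\ge0$,
\begin{equation}\label{eq:beta}
 \E\beta^p=\prod_{i=0}^{p-1}\frac{m+2i}{d+2i}.
\end{equation}
The moments of $d\beta$ are thus bounded by those of a $\chi^2_m$ variable, so
$\E e^{d\beta/4}\le2^{m/2}$. By independence and $Bm\le d$,
\[
 \PP\Big(\sum_b|V_bu|^2>12\Big)\le2^{d/2}e^{-3d}.
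\]
Take a union bound over a $1/2$-net of the sphere with at most $5^d$ points.
Passing from the net to the sphere at most doubles an operator norm, so
$\PP(\mathcal E^c)\le5^d2^{d/2}e^{-3d}\le e^{-d}$.

On $\mathcal E$, the decomposition
\[
 2000\sqrt d\;g_{\mathbf V}(x)=5\Big(48|x|^2-\sum_b|V_bx|^2\Big)
 +\sum_b\big(5|V_bx|^2-\xi(V_bx)\big)
\]
and Lemma~\ref{lem:block}(i) show that $g_{\mathbf V}$ is convex. By the
Cauchy--Schwarz inequality, $\sum_b\xi(V_b\,\cdot)$ is Lipschitz with constant
$2\sqrt{48mB}\le14\sqrt d$. On the ball of radius $4\sqrt d$, the function
$240|x|^2$ is $1920\sqrt d$-Lipschitz. So $g_{\mathbf V}$ is $1$-Lipschitz on that
ball, and its subgradients at points with $|x|\le3\sqrt d$ have norm at most $1$.

Consequently $f_{\mathbf V}$ is convex and $1$-Lipschitz, and it equals
$g_{\mathbf V}$ on $\{|x|\le3\sqrt d\}$. In particular
$|f_{\mathbf V}(0)|\le Bm/(8000\sqrt d)\le\sqrt d$. Finally, Gaussian
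concentration gives $\PP(|X|>3\sqrt d)\le e^{-2d}$.

\subsection{Proof of Lemma~\ref{lem:hidden}}

Let $a=\lceil\sqrt\rho\rceil$, and let $\beta$ be as in \eqref{eq:beta}. We shall
prove that
\begin{equation}\label{eq:goal}
 \big(\E|\Delta_\phi(V)|^{4a}\big)^{1/(4a)}\le\rho^{-k/16}.
\end{equation}
Markov's inequality then bounds the probability in the lemma by
$\rho^{-ak/8}\le e^{-k\sqrt\rho}$.

\paragraph{Projection of a fixed tensor.}
We first show that every $j$-tensor $T$ on $\R^d$ satisfies
\begin{equation}\label{eq:tensor}
 \E|V^{\otimes j}T|^{4a}\le|T|^{4a}\,\E\beta^{aj}.
\end{equation}
An estimate of this kind is the key step in \citet{DKRS23}; here is a short proof.
Let $P=V^\top V$, $p=2aj$ and $A=\E P^{\otimes p}$. The left-hand side of
\eqref{eq:tensor} equals $\langle T^{\otimes2a},AT^{\otimes2a}\rangle$, so it
suffices to bound the operator norm of the symmetric operator $A$.

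Let $P_1,\dots,P_n$ be independent copies of $P$. By rotation invariance, for a
unit vector $u$, the variable $|P_n\cdots P_1u|^2$ is distributed as a product of
$n$ independent copies of $\beta$. For unit vectors $u_1,\dots,u_p$, H\"older's
inequality therefore gives
\[
 |A^n(u_1\otimes\dots\otimes u_p)|\le\E\prod_{i=1}^p|P_n\cdots P_1u_i|
 \le(\E\beta^{p/2})^n .
\]
Applying this to a product basis yields
$\|A\|_{\rm op}^n=\|A^n\|_{\rm op}\le d^{p/2}(\E\beta^{p/2})^n$. Letting
$n\to\infty$ proves \eqref{eq:tensor}.

\paragraph{Reduction to simple queries.}
Let $\mu$ be the sum of the laws of $(X,\xi(VX))$ and $(X,\xi(Z))$, where $V$ is
random. Every query is a limit in $L^1(\mu)$ of queries of the form
\begin{equation}\label{eq:simple}
 \phi(x,y)=\sum_i\phi_i(x)\1\{y\in E_i\},\qquad|\phi_i|\le1,
\end{equation}
where $(E_i)$ is a finite Borel partition of $\R$. Moreover
$\E|\Delta_\phi-\Delta_{\phi'}|\le\|\phi-\phi'\|_{L^1(\mu)}$ and
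$|\Delta_\phi|\le2$. It is thus enough to prove \eqref{eq:goal} for queries of the
form \eqref{eq:simple}.

\paragraph{Chaos expansion.}
Put $e_i=\1\{\xi\in E_i\}\in L^2(\gamma_m)$ and $w_i=\E e_i(Z)$. We discard the
indices with $w_i=0$, which contribute nothing. A Hermite polynomial of degree at
most $k$ involves at most $k$ coordinates. By Lemma~\ref{lem:block}(ii), it
follows that $e_i^{(j)}=0$ for $1\le j\le k$. The terms of order zero add up to
$\E\phi(X,\xi(Z))$, so \eqref{eq:iso} and \eqref{eq:rot} give
\[
 \Delta_\phi(V)=\sum_{j>k}\sum_i
 \big\langle V^{\otimes j}\phi_i^{(j)},e_i^{(j)}\big\rangle .
\]
The functions $e_i/\sqrt{w_i}$ are orthonormal and $\sum_iw_i=1$. Using the
Cauchy--Schwarz inequality, and then Bessel's inequality for each $h_\alpha$ of
degree $j$, we get
\[
 \Big(\sum_i|e_i^{(j)}|\Big)^2\le\sum_i\frac{|e_i^{(j)}|^2}{w_i}
 \le\binom{m+j-1}j\le\prod_{l=1}^j\Big(1+\frac ml\Big).
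\]
The factors in \eqref{eq:beta} increase with $i$. Grouping them in runs of length
$a$ gives
\[
 (\E\beta^{aj})^{1/a}\le\prod_{l=1}^j\frac{m+2al}{d+2al}.
\]
Since $|\phi_i^{(j)}|\le1$, Minkowski's inequality and \eqref{eq:tensor} now yield
\begin{equation}\label{eq:series}
 \big(\E|\Delta_\phi(V)|^{4a}\big)^{1/(4a)}
 \le\sum_{j>k}\prod_{l=1}^jb_l^{1/4},
 \qquad b_l=\Big(1+\frac ml\Big)^2\,\frac{m+2al}{d+2al}.
\end{equation}

\paragraph{Summation of the series.}
Let $\delta=3a/\rho\le6/\sqrt\rho$. For $l\le k$ we have
$(m+2al)/(d+2al)\le3am/d=\delta$. Hence
\[
 \prod_{l=1}^kb_l\le\binom{m+k}k^2\delta^k\le16^m\delta^k .
\]
Now let $l>k$ and put $x=m/l\le1000$. If $\rho_0$ is large enough, then
$m\le al$, $d-m\ge d/2$ and $1/(2\delta)\ge10\cdot1001^9$. Consequently
\[
 \frac{d+2al}{m+2al}=1+\frac{d-m}{m+2al}\ge1+\frac d{6al}
 =1+\frac x{2\delta}\ge(1+x)^{10},
\]
and so $b_l\le(1+x)^{-8}\le(1+1/l)^{-8}$. The right-hand side of
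\eqref{eq:series} is therefore at most
\[
 2^m\delta^{k/4}\sum_{j>k}\Big(\frac{k+1}{j+1}\Big)^2
 \le(k+1)2^m\delta^{k/4}
 \le\big(2^{1001}\,6^{1/4}\rho^{-1/8}\big)^k .
\]
This is at most $\rho^{-k/16}$ when $\rho_0$ is large enough, which proves
\eqref{eq:goal}.

\end{document}
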